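\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{key}[thm]{Key Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{notarem}[thm]{Notation and Remarks}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
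\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Quotients of Einstein solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Riemannian quotients of nilsolitons, and of solvsolitons and
Einstein metrics on completely solvable Lie groups. In particular, every
left-invariant metric on every simply-connected nilpotent Lie group is the
image of a nilsoliton under a homomorphism that is a Riemannian submersion. In
the Einstein case, the quotients are exactly the solvmanifolds that satisfy
the structural conditions of Heber and Lauret. The main step is to show that
every positively graded nilpotent Lie algebra is a semi-direct factor of an
Einstein nilradical.
\end{abstract}

\maketitle

Every homogeneous Einstein manifold of negative Ricci curvature is isometric
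to a simply-connected, completely solvable Lie group with a left-invariant
metric \cite{BL2,Heber,LauretStandard}. The classification of these spaces is
thus a problem about metric solvable Lie algebras. Heber \cite{Heber} and
Lauret \cite{LauretStandard} proved that the Einstein equation forces three
structural properties: the orthogonal complement of the nilradical is abelian,
it acts by symmetric operators, and one of its elements grades the nilradical
by positive integers. These properties are far from sufficient for the
existence of an Einstein metric. They do, however, pass to quotients, while
the Einstein equation does not.

In this article we prove a converse of the Heber--Lauret theorem: the three
properties characterize the quotients of Einstein solvmanifolds. We also
settle the corresponding problem for Ricci solitons.

\begin{defin}\label{def.split}
Let $S$ and $\tilde S$ be simply-connected Lie groups with left-invariant
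Riemannian metrics.
\begin{enumerate}
\item $S$ is a \emph{Riemannian quotient} of $\tilde S$ if some surjective
homomorphism $\tilde S\to S$ is a Riemannian submersion.
\item $S$ is \emph{split} if its Lie algebra is an orthogonal sum
$\s=\af\oplus\n$ of an abelian subalgebra and a nilpotent ideal, with
$\ad(A)$ symmetric for all $A\in\af$.
\item $S$ is \emph{integrally split} if, for some such decomposition, there is
an $H\in\af$ such that all eigenvalues of $\ad(H)|_\n$ are positive integers.
\end{enumerate}
\end{defin}

\begin{thm}[\bf Main Theorem]\label{mt}
Let $S$ be a non-trivial simply-connected Lie group with a left-invariant
Riemannian metric.
\begin{enumerate}
\item $S$ is a Riemannian quotient of a nilsoliton if and only if it is
nilpotent.
\item $S$ is a Riemannian quotient of a completely solvable solvsoliton if and
only if it is split.
\item $S$ is a Riemannian quotient of a completely solvable Lie group with a
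left-invariant Einstein metric of negative Ricci curvature if and only if it
is integrally split.
\end{enumerate}
In \textup{(i)}, the nilsoliton can be chosen to depend, up to scaling, only
on $\dim S$.
\end{thm}

Nilsolitons and solvsolitons are defined in Section~\ref{background}. We first
place the theorem in the context of two lines of earlier work.

\subsection*{Gradings and nilsolitons}
A nilpotent Lie algebra is the nilradical of an Einstein solvmanifold, or an
\emph{Einstein nilradical}, precisely when it admits a nilsoliton metric
\cite{LauretNil}. By Heber's theorem it is then graded by the positive
integers. Lauret and Will \cite{LW} showed that a grading is not enough.
Nikolayevsky \cite{NikFree} showed that even free algebras usually fail: the
free $p$-step nilpotent Lie algebra on $r\ge2$ generators is an Einstein
nilradical only when $p\le 2$, or $p=3$ and $r\le5$, or $p\le5$ and $r=2$.

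Thus every two-step nilpotent Lie algebra is a quotient of an Einstein
nilradical, but in higher step the obvious covers are not available. As far as
we know, the general case has not been treated before, even without regard to
the metric. We show that a grading does suffice, provided one is allowed to
adjoin an ideal.

\begin{thm}\label{factor}
For every Lie algebra $\n$ graded by the positive integers, there is an
Einstein nilradical of the form $\n\ltimes\ii$, with $\ii$ a metabelian ideal.
\end{thm}

\subsection*{Subalgebras and direct factors}
Theorem~\ref{factor} is false for direct sums, since a direct factor of an
Einstein nilradical is again an Einstein nilradical \cite{NikPre}. At the
other extreme, every nilpotent Lie algebra is a subalgebra of an Einstein
nilradical, namely of an algebra of strictly upper triangular matrices. Tamaru
\cite{Tamaru} found subgroups of Iwasawa groups that inherit the Einstein
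condition; see \cite{KP} for an extension of his construction beyond symmetric
spaces. The Main Theorem supplies the corresponding picture for quotients. It
shows in particular that no special property of nilpotent Lie algebras, or of
their metrics, that is preserved by quotients can hold for all nilsolitons. It
does not decide which algebras are themselves Einstein nilradicals.

\subsection*{Outline of the proof of Main Theorem~\ref{mt}}
The ``only if'' statements follow quickly from known structure theory. For the
``if'' statements we apply an equivariant form of Theorem~\ref{factor}, the
Key Lemma~\ref{key}, to a free nilpotent Lie algebra. A free algebra has so
many homomorphisms that one of them induces any given metric on the quotient,
up to scale.

To prove the Key Lemma, we attach to $\n$ one small ideal for each member of a
long list of linear forms $\zeta$ on the homogeneous components of $\n$. The
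ideal is built from a truncation of the enveloping algebra of $\n$, together
with one extra generator that commutes with $\n$. The extra generator is
arranged so that, in the Hilbert--Mumford criterion, the contribution of the
whole ideal is bounded below in terms of $\zeta$ alone. If the forms are in
general position, the resulting bracket is semistable, and its degeneration to
a closed orbit leaves $\n$ unchanged. That degeneration is the required
Einstein nilradical.

The use of closed orbits in this subject goes back to Heber \cite{Heber} and
was developed by Lauret \cite{LauretStandard} and Nikolayevsky \cite{NikPre}.
We use it in the form, with a character, due to King \cite{King}. Our
estimates write the expected Ricci operator as a non-negative combination of
weights of the bracket, as in the criteria of Payne \cite{Payne} and
Nikolayevsky \cite{NikPre} for algebras with special bases. Adjoining a module
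in order to lower the Ricci curvature is an idea that also appears in the work
of Will \cite{Will}.

\subsection*{Organization}
Section~\ref{background} collects the known results that we need. In
Section~\ref{main} we state the Key Lemma and deduce the Main Theorem.
Section~\ref{git} contains the invariant theory, and the Key Lemma is proved
in Section~\ref{proof}. Two further consequences are given in
Section~\ref{further}.

\section{Background}\label{background}

All Lie algebras are real and finite-dimensional. We identify a
simply-connected Lie group carrying a left-invariant metric with its metric
Lie algebra. A surjective homomorphism of metric Lie algebras corresponds to a
Riemannian submersion exactly when it is isometric on the orthogonal
complement of its kernel.

\subsection{Solvsolitons and Einstein solvmanifolds}

\begin{defin}
A metric solvable Lie algebra $\s$ is a \emph{solvsoliton} if its Ricci
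operator satisfies $\Ric=c\Id+D$ with $c<0$ and $D\in\Der(\s)$. It is a
\emph{nilsoliton} if it is also nilpotent. A solvable Lie algebra is
\emph{completely solvable} if every $\ad(X)$ has only real eigenvalues.
\end{defin}

\begin{prop}[Heber, Lauret]\label{structure}
Let $\s$ be a completely solvable solvsoliton, $\n$ its nilradical and
$\af=\n^\perp$.
\begin{enumerate}
\item $\af$ is abelian, and $\ad(A)$ is symmetric for all $A\in\af$.
\item If $\s$ is Einstein with negative Ricci curvature, then for some
$H\in\af$ the eigenvalues of $\ad(H)|_\n$ are positive integers.
\end{enumerate}
\end{prop}

Part (i) is contained in \cite[Theorem 4.8]{LauretSol}, since a normal
operator with real eigenvalues is symmetric. Given (i), part (ii) is
\cite[Theorem 4.14]{Heber}.

\begin{prop}[{Lauret \cite[Proposition 4.3]{LauretSol}}]\label{extend}
Let $\m$ be a nilsoliton with $\Ric=D-\Id$, and let $\af$ be an abelian Lie
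algebra of symmetric derivations of $\m$. Extend the inner product to
$\af\ltimes\m$ by setting $\af\perp\m$ and $\la A,B\ra=\tr(AB)$ for
$A,B\in\af$. Then $\af\ltimes\m$ is a solvsoliton. If $D\in\af$, then it is
Einstein, with $\Ric=-\Id$.
\end{prop}

\subsection{The Ricci operator as a moment map}

\begin{notarem}\label{moment}
Let $E$ be a Euclidean space and $\mathcal V=\wedge^2E^*\otimes E$. The group
$GL(E)$ acts on $\mathcal V$ by $g\cdot\mu=g\mu(g^{-1}\cdot,g^{-1}\cdot)$, and
we write $X\cdot\mu$ for the derived action of $X\in\End(E)$. Give
$\mathcal V$ the norm $\|\mu\|^2=\sum_{i,j}|\mu(e_i,e_j)|^2$, where $\{e_i\}$
is an orthonormal basis. Orthogonal maps of $E$ then act orthogonally on
$\mathcal V$, and symmetric maps act symmetrically.

If $\mu$ is a nilpotent Lie bracket, the usual formula for its Ricci operator
can be written as
\begin{equation}\label{ricci}
\tr(\Ric_\mu X)=\tfrac14\la X\cdot\mu,\mu\ra\qquad\text{for all }X\in\End(E);
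\end{equation}
see \cite{LauretSol}. It follows that $\Ric_\mu$ commutes with every symmetric
derivation $T$ of $\mu$. Indeed, since $T\cdot\mu=0$,
\[
4\tr([\Ric_\mu,T]X)=\la[T,X]\cdot\mu,\mu\ra=\la X\cdot\mu,T\cdot\mu\ra=0
\qquad\text{for all }X.
\]
\end{notarem}

We need the real Hilbert--Mumford theorem in the following case; see
\cite{Birkes,RS} or \cite[Theorem 1.1]{BL1}.

\begin{prop}[Birkes, Richardson--Slodowy]\label{hm}
Let $G$ be a product of general linear groups of Euclidean spaces. Suppose
that $G$ has a rational representation on a Euclidean space, in which
orthogonal elements act orthogonally and symmetric elements of the Lie algebra
act symmetrically. Then for every vector $v$ there is a symmetric $W$ in the
Lie algebra of $G$ such that $\lim_{t\to\infty}\exp(-tW)\cdot v$ exists and
has a closed $G$-orbit.
\end{prop}

\section{The Main Theorem}\label{main}

The following statement contains Theorem~\ref{factor} as the case
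$\dim\af=1$. In this section we assume it and prove the Main Theorem.

\begin{key}\label{key}
Let $\af$ be a finite-dimensional real vector space, and let
$\n=\bigoplus_{\alpha\in\Phi}\n_\alpha$ be a Lie algebra graded by $\af^*$,
where $\Phi=\{\alpha:\n_\alpha\ne0\}$. Suppose that there is an $H\in\af$ such
that $\alpha(H)$ is a positive integer for every $\alpha\in\Phi$. Then there
exist a metric nilpotent Lie algebra $\m$, a derivation $D$ of $\m$ and a
linear map $\theta:\af\to\Der(\m)$ with the following properties.
\begin{enumerate}
\item $\m=\n\ltimes\ii$, where $\ii$ is a metabelian ideal orthogonal to $\n$.
\item $\Ric_\m=D-\Id$.
\item The $\theta(A)$ are symmetric and commute with each other and with $D$.
Moreover $\theta(A)=\alpha(A)\Id$ on $\n_\alpha$.
\item $D|_\n=\varepsilon\,\theta(H)|_\n$ for some $\varepsilon>0$.
\end{enumerate}
\end{key}

Note that $D$ and the $\theta(A)$ preserve $\ii$, because they are symmetric
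and preserve $\n$.

\subsection{The ``only if'' statements}
Statement (i) is clear. Let $\pi:\tilde\s\to\s$ be a Riemannian quotient of a
completely solvable solvsoliton, and write $\tilde\s=\tilde\af\oplus\tilde\n$
as in Proposition~\ref{structure}. Then $\n=\pi(\tilde\n)$ is a nilpotent
ideal. Its orthogonal complement $\af$ is the image of
$(\tilde\n+\ker\pi)^\perp\subset\tilde\af$, so $\af$ is abelian. For
$A\in\af$, the operator $\ad(A)$ is induced on $\tilde\s/\ker\pi$ by a
symmetric operator, and hence is symmetric. Thus $\s$ is split.

In the Einstein case, take $\tilde H$ as in Proposition~\ref{structure}(ii),
and write $\pi(\tilde H)=H+X$ with $H\in\af$ and $X\in\n$. The eigenvalues of
$\ad(H+X)|_\n$ are positive integers. They coincide with those of
$\ad(H)|_\n$, since $\ad(X)$ acts trivially on the successive quotients of the
lower central series of $\n$. Thus $\s$ is integrally split.

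\subsection{Prescribing the metric on the quotient}
For the rest of this section $\s=\af\oplus\n$ is split, with inner product
$g$.

\begin{nota}
Let $\ff=\ff_1\oplus\dots\oplus\ff_p$ be the free $p$-step nilpotent Lie
algebra generated by the vector space $\ff_1=\n$, where $p=\dim\n$. Let
$\pi_i:\ff\to\ff_i$ be the projections. The action of $\af$ on $\ff_1$ extends
to an action on $\ff$ by commuting diagonalizable derivations.
\end{nota}

\begin{lemma}\label{free}
Fix an inner product on $\ff$ for which $\af$ acts by symmetric operators. For
every sufficiently small $t>0$ there is an $\af$-equivariant homomorphism
$\varphi:\ff\to\n$ that is a Riemannian submersion onto $(\n,t^{-2}g)$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the centralizer of $\ad(\af)$ in $\End(\n)$, and let
$\mathcal C_{\rm sym}$ be its subspace of symmetric elements. Each
$P\in\mathcal C$, viewed as a map $\ff_1\to\n$, extends to an equivariant
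homomorphism $\varphi_P:\ff\to\n$. We have $\varphi_{tP}=t\,\psi(t,P)$, where
\[
\psi(t,P)=\sum_{i=1}^p t^{i-1}\varphi_P\circ\pi_i .
\]
Put $F(t,P)=\psi(t,P)\psi(t,P)^*$, the adjoint being taken with respect to the
given inner product on $\ff$ and $g$ on $\n$. Since $\af$ acts symmetrically
on both spaces, $F$ is a polynomial map
$\R\times\mathcal C\to\mathcal C_{\rm sym}$.

Regard $\pi_1$ as a map onto $(\n,g)$. Then $Q=\pi_1\pi_1^*$ is a positive
definite element of $\mathcal C_{\rm sym}$, and $F(0,P)=PQP^*$. At
$P_0=Q^{-1/2}$ we have $F(0,P_0)=\Id$, and the derivative in $P$ is
$X\mapsto XQ^{1/2}+Q^{1/2}X^*$. This maps $\mathcal C$ onto
$\mathcal C_{\rm sym}$. By the implicit function theorem, for each small $t$
there is a $P$ with $F(t,P)=\Id$. Then $\varphi=\varphi_{tP}$ satisfies
$\varphi\varphi^*=t^2\Id$. Hence $\varphi$ is surjective and multiplies
lengths in $(\ker\varphi)^\perp$ by $t$.
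\end{proof}

\subsection{The ``if'' statements}
The soliton and Einstein conditions are invariant under scaling. It is
therefore enough to realize $(\s,t^{-2}g)$ as a Riemannian quotient for one
value of $t$.

\begin{proof}[Proof of \textup{(i)} and \textup{(ii)}]
Let $\af\oplus\R$ act on $\ff$, with $1\in\R$ acting on $\ff_i$ as
multiplication by $i$. Apply the Key Lemma to the resulting grading, with this
element as $H$. We obtain a nilsoliton $\m=\ff\ltimes\ii$. The projection
$\m\to\ff$ is an equivariant Riemannian submersion. Composing it with the map
of Lemma~\ref{free} gives, for all small $t$, an $\af$-equivariant Riemannian
quotient $\m\to(\n,t^{-2}g)$.

If $\af=0$, this proves (i), and $\m$ depends only on $\dim\n$.

In general, let $N=\dim\af$. The orthogonal direct sum $\m\oplus\R^N$, with
$\R^N$ abelian, is a nilsoliton with derivation $D\oplus\Id$. For small $t$
the form $t^{-2}g(A,B)-\tr\theta(A)\theta(B)$ on $\af$ is positive definite.
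It therefore equals $\tr\chi(A)\chi(B)$ for some linear map $\chi$ from $\af$
to the diagonal $N\times N$ matrices. Let $\af$ act on $\m\oplus\R^N$ by
$\theta\oplus\chi$. By Proposition~\ref{extend},
\begin{equation}\label{total}
\tilde\s=\af\ltimes(\m\oplus\R^N)
\end{equation}
is a solvsoliton whose inner product on $\af$ is $t^{-2}g$. It is completely
solvable. Map $\tilde\s$ to $\s$ by the identity on $\af$, by the quotient
above on $\m$, and by zero on $\R^N$. This is a homomorphism and a Riemannian
submersion onto $(\s,t^{-2}g)$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Let $H$ be as in Definition~\ref{def.split}(iii). We may assume $H\neq0$. It
acts on $\ff$ with positive integer eigenvalues, so the Key Lemma applies to
the grading of $\ff$ by $\af^*$. As before, we get $\af$-equivariant
Riemannian quotients $\m\to(\n,t^{-2}g)$ for all small $t$.

Put $H_0=\varepsilon H$, and let $\af_0$ be the orthogonal complement of $H_0$
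in $\af$. Define $\theta':\af\to\Der(\m)$ by $\theta'(H_0)=D$ and
$\theta'=\theta$ on $\af_0$. By Key Lemma~\ref{key}(iv), $\theta'$ and
$\theta$ agree on $\ff$, so the quotient maps are also equivariant for
$\theta'$.

For a large integer $N$, define $t>0$ by
\[
t^{-2}g(H_0,H_0)=\tr D^2+N .
\]
Then $t\to0$ as $N\to\infty$. Write $b(A)=\tr D\theta(A)$. For large $N$ the
form
\[
t^{-2}g(A,B)-\tr\theta(A)\theta(B)-b(A)b(B)/N
\]
is positive definite on $\af_0$. It therefore equals $\tr\chi_0(A)\chi_0(B)$
for a linear map $\chi_0$ from $\af_0$ to the traceless diagonal $N\times N$
matrices. Set
\[
\chi(H_0)=\Id,\qquad \chi(A)=\chi_0(A)-\frac{b(A)}N\Id\quad(A\in\af_0).
\]
The trace form of $\theta'\oplus\chi$ is then exactly $t^{-2}g$ on $\af$, and
$H_0$ acts on $\m\oplus\R^N$ as $D\oplus\Id$. By Proposition~\ref{extend}, the
algebra \eqref{total} formed with this action is Einstein. It is completely
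solvable, and it maps onto $(\s,t^{-2}g)$ as in the previous proof.
\end{proof}

\section{A lemma from invariant theory}\label{git}

Let $\mu$ be a nilpotent Lie bracket on a vector space $E$. Let $\tf$ be a
commutative Lie algebra of derivations of $\mu$ that are diagonalizable over
$\R$. We call the joint eigenspaces $E_b$ of $\tf$ the \emph{blocks}.

\begin{defin}\label{admissible}
An endomorphism $W$ of $E$ is \emph{admissible} if it preserves each block,
is diagonalizable over $\R$, and its eigenspaces $E(w)$ satisfy
\[
\mu(E(w),E(w'))\subset\bigoplus_{w''\ge w+w'}E(w'').
\]
The last condition says that $\mu_W=\lim_{t\to\infty}\exp(-tW)\cdot\mu$
exists. This limit is a nilpotent Lie bracket, and $\tf$ consists of
derivations of $\mu_W$.
\end{defin}

\begin{lemma}\label{degenerate}
Let $D\in\tf$ have rational eigenvalues, and put $\Theta=D-\Id$. Suppose that
$\tr(\Theta W)\ge0$ for every admissible $W$. Then there are an admissible $W$
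with $\tr(\Theta W)=0$ and an inner product on $E$, making the blocks
orthogonal, for which the Ricci operator of $\mu_W$ is $\Theta$.
\end{lemma}

\begin{proof}
Start with any inner product making the blocks orthogonal, and let
$G=\prod_bGL(E_b)$. Let $\Theta_b$ be the eigenvalue of $\Theta$ on $E_b$, and
choose a positive integer $q$ with all $q\Theta_b\in\Z$. Let $G$ act on
$\mathcal V\oplus\R$ by
\[
g\cdot(\nu,c)=\Big(g\cdot\nu,\ c\prod_b\det(g|_{E_b})^{-q\Theta_b}\Big).
\]
By Proposition~\ref{hm} there is a symmetric block-diagonal $W$ such that
\[
\exp(-tW)\cdot(\mu,1)=\big(\exp(-tW)\cdot\mu,\ e^{tq\tr(\Theta W)}\big)
\]
converges to a vector with closed orbit. Convergence implies that $W$ is
admissible and $\tr(\Theta W)\le0$. By hypothesis $\tr(\Theta W)=0$, so the
limit is $(\mu_W,1)$.

The closed orbit contains a vector $(\nu,c)=g\cdot(\mu_W,1)$ of least norm,
and $c\ne0$. Differentiating the norm and using \eqref{ricci} gives
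\[
4\tr(\Ric_\nu X)=qc^2\tr(\Theta X)\qquad\text{for all block-diagonal }X.
\]
The elements of $\tf$ are symmetric and commute with $G$, so they are
symmetric derivations of $\nu$. By \ref{moment}, $\Ric_\nu$ is block-diagonal,
and hence $\Ric_\nu=\frac14qc^2\Theta$. Multiplying $g$ by a positive scalar
rescales $\nu$, so we may arrange that $\Ric_{g\cdot\mu_W}=\Theta$. Now pull
back the inner product by $g$.
\end{proof}

\section{Proof of the Key Lemma~\ref{key}}\label{proof}

\begin{nota}
The case $\n=0$ is trivial, so assume $\n\neq0$. Write $|\alpha|=\alpha(H)$
and $d_\alpha=\dim\n_\alpha$, and set
\[
k=2\max_{\alpha\in\Phi}|\alpha|+1 .
\]
The construction depends on a large integer $L$, to be fixed in
Proposition~\ref{est}.
\end{nota}

\subsection{The ideal attached to a linear form}\label{piece}
Fix $\alpha\in\Phi$, a non-zero $\zeta\in\n_\alpha^*$, and a \emph{length}
$\ell\in\{k,k+1\}$. Put $j=|\alpha|$, so that $2\le2j\le\ell-1$.

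The enveloping algebra $U$ of $\n$ is graded by $\af^*$. Let $U_i$ be the sum
of its components of weight $\omega$ with $\omega(H)=i$. By the
Poincar\'e--Birkhoff--Witt theorem, each $U_i$ is finite-dimensional,
$U_0=\R$, and $\n\subset U$. Extend $\zeta$ to a linear form on $U_j$ that
vanishes on all weight components other than that of weight $\alpha$. The
quotient
\[
V=U\Big/\Big((U_j\cap\ker\zeta)\oplus\bigoplus_{i>j}U_i\Big)
=V_0\oplus\dots\oplus V_j
\]
is an $\af^*$-graded $\n$-module. Its extreme components are lines, with
generators $v_0$ and $v_j$ such that
\begin{equation}\label{ends}
Xv_0=\zeta(X)v_j\qquad(X\in\n_\alpha).
\end{equation}

Let the direct sum $\n\oplus\R e$ act on $V\otimes\R[z,z^{-1}]$, with
$X\in\n_\beta$ acting as $X\otimes z^{2|\beta|}$ and $e$ acting as
$\Id\otimes z$. Set $\sigma_0=-1$, $\sigma_j=1$, and $\sigma_i=0$ for $0<i<j$.
For each integer $a$, the subspace
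\[
M^{\ge a}=\bigoplus_{i=0}^j\ \bigoplus_{c\ge a}V_i\otimes z^{c+\sigma_i}
\]
is a submodule, because $2|\beta|\ge2\ge\sigma_{i'}-\sigma_i$ for all $i,i'$.
Define
\[
M=M^{\ge1}/M^{\ge\ell+1}=\bigoplus_{i=0}^j\bigoplus_{c=1}^\ell M_{i,c},
\qquad M_{i,c}=V_i\otimes z^{c+\sigma_i}.
\]
We will use two features of this module.
\begin{itemize}
\item For $1\le c<\ell$, the element $e$ maps $M_{i,c}$ isomorphically onto
$M_{i,c+1}$.
\item By \eqref{ends}, an element $X\in\n_\alpha$ maps the line $M_{0,2}$ to
the line $M_{j,2j}$ by the scalar $\zeta(X)$.
\end{itemize}

\begin{lemma}\label{parts}
There are numbers $f_{i,c}\in\frac12\Z$ with $f_{i,c}\ge0$ such that, for all
real $\tau_{i,c}$,
\[
\sum_{i=0}^j\sum_{c=1}^{\ell}\Big(c+\sigma_i-\frac{\ell+1}2\Big)\tau_{i,c}
=\ell(\tau_{j,2j}-\tau_{0,2})
+\sum_{i=0}^j\sum_{c=1}^{\ell-1}f_{i,c}(\tau_{i,c+1}-\tau_{i,c}).
\]
\end{lemma}

\begin{proof}
For a sequence $\tau_1,\dots,\tau_\ell$ with differences
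$\Delta_c=\tau_{c+1}-\tau_c$, and for $1\le a\le\ell$, summation by parts
gives
\begin{align*}
\sum_{c=1}^\ell\Big(c-\frac{\ell+1}2\Big)\tau_c
&=\sum_{c=1}^{\ell-1}\frac{c(\ell-c)}2\Delta_c,\\
\sum_{c=1}^\ell\tau_c
&=\ell\tau_a-\sum_{c=1}^{a-1}c\,\Delta_c+\sum_{c=a}^{\ell-1}(\ell-c)\Delta_c .
\end{align*}
Apply the first identity for every $i$. Apply the second for $i=0$ with $a=2$,
and for $i=j$ with $a=2j$. This yields the stated formula, with
$f_{i,c}=c(\ell-c)/2$ for $0<i<j$ and
\[
f_{0,c}=\begin{cases}(\ell+1)/2,&c=1,\\(c-2)(\ell-c)/2,&c\ge2,\end{cases}
\qquad
f_{j,c}=\begin{cases}c(\ell-c-2)/2,&c<2j,\\(c+2)(\ell-c)/2,&c\ge2j.\end{cases}
\]
All of these are non-negative, since $c<2j$ implies $c\le\ell-2$.
\end{proof}

Put $C=\sum_{i,c}f_{i,c}\dim V_i$. This half-integer does not depend on $L$.
Assuming $L>C+1$, let $B=B_-\oplus B_+$ with
\begin{equation}\label{pad}
\dim B_-=\dim B_+=2(L-1-C).
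\end{equation}
We let $\n$ act trivially on $B$, and let $e$ map $B_-$ isomorphically onto
$B_+$ and annihilate $B_+$. The \emph{ideal of type $(\alpha,\zeta,\ell)$} is
\[
\R e\ltimes(M\oplus B),
\]
with $M\oplus B$ abelian. The algebra $\n$ acts on it by derivations that
annihilate $e$.

\subsection{The algebra and its blocks}\label{assemble}
For each $\alpha\in\Phi$ fix forms
$\zeta_{\alpha,0},\dots,\zeta_{\alpha,d_\alpha}\in\n_\alpha^*$, any $d_\alpha$
of which are linearly independent. We use only the finitely many types
$(\alpha,\zeta_{\alpha,h},\ell)$. Thus for large $L$ the condition $L>C+1$
holds for all of them.

Let $\mathcal P$ be the set of pairs $(\beta,\gamma)\in\Phi\times\Phi$ with
$[\n_\beta,\n_\gamma]\ne0$. Define integers $R_\alpha$ by the identity
\begin{equation}\label{defR}
\sum_{(\beta,\gamma)\in\mathcal P}(x_{\beta+\gamma}-x_\beta-x_\gamma)
=\sum_{\alpha\in\Phi}R_\alpha x_\alpha
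\end{equation}
in variables $x_\alpha$. Define integers $q_\alpha$ and $r_\alpha$ by
\begin{equation}\label{count}
\begin{gathered}
d_\alpha(L-2|\alpha|)+R_\alpha=k(d_\alpha+1)q_\alpha+r_\alpha,\\
k^2\le r_\alpha<k^2+k(d_\alpha+1).
\end{gathered}
\end{equation}
As $L\to\infty$, the $r_\alpha$ remain bounded and $q_\alpha\to\infty$. Since
$r_\alpha\ge k^2$, it is a sum of terms each equal to $k$ or $k+1$. For each
$\alpha$ we take
\begin{itemize}
\item $q_\alpha$ ideals of type $(\alpha,\zeta_{\alpha,h},k)$ for each
$h=0,\dots,d_\alpha$, and
\item further ideals of types $(\alpha,\zeta_{\alpha,0},\ell)$ whose lengths
add up to $r_\alpha$.
\end{itemize}
Let $\ii$ be the direct sum of all these ideals, and let $\mu$ be the bracket
of $E=\n\ltimes\ii$.

Define a diagonalizable endomorphism $D$ of $E$ by the following table, in
which the last three columns apply to each of the ideals and $\Theta=D-\Id$.
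\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
&\n_\alpha&\R e&M_{i,c}&B_\pm\\ \hline
LD&2|\alpha|&1&L+c+\sigma_i-\frac{\ell+1}2&L\pm\frac12\\
L\Theta&2|\alpha|-L&1-L&c+\sigma_i-\frac{\ell+1}2&\pm\frac12
\end{array}
\end{equation}
On $M$, the eigenvalue of $LD$ is the exponent of $z$ plus a constant. Hence
$D$ is a derivation. For large $L$ its eigenvalues are positive, so $\mu$ is
nilpotent.

Let $\tf$ be the span of $D$ and the following commuting diagonalizable
derivations.
\begin{itemize}
\item For $A\in\af$, the map $\theta(A)$ that is given on $\n$ and on each $M$
by the $\af^*$-gradings of $\n$ and $V$, and that vanishes on each $e$ and
each $B$.
\item For each ideal, the projection of $E$ onto its summand $M$, and the
projection onto its summand $B$.
\item For each ideal, the map that equals $1$ on its element $e$,
$c+\sigma_i-2i$ on its $M_{i,c}$ and $\pm\frac12$ on its $B_\pm$, and that
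vanishes on $\n$ and on the other ideals.
\end{itemize}
The blocks of $\tf$ are the spaces $\n_\alpha$ and, for each ideal, the line
$\R e$, the two spaces $B_\pm$, and the weight spaces of $\theta(\af)$ in each
$M_{i,c}$. (Within $M$, the derivation $\theta(H)$ determines $i$, and then
$D$ determines $c$.) In particular, an admissible endomorphism preserves every
space in \eqref{table}.

\subsection{The estimate}
Fix an admissible $W$.

\begin{nota}
Let $\bar w_\alpha=\tr(W|_{\n_\alpha})/d_\alpha$. Let $\delta_\alpha$ be the
difference between the largest and the smallest eigenvalue of
$W|_{\n_\alpha}$, and let $\delta=\max_\alpha\delta_\alpha$. For a non-zero
$\zeta\in\n_\alpha^*$, let $w(\zeta)$ be the largest eigenvalue of
$W|_{\n_\alpha}$ on whose eigenspace $\zeta$ does not vanish. Clearly
\begin{equation}\label{crude}
w(\zeta)\ge\bar w_\alpha-\delta_\alpha .
\end{equation}
\end{nota}

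\begin{lemma}\label{one}
The trace of $L\Theta W$ on an ideal of type $(\alpha,\zeta,\ell)$ is at least
$\ell\,w(\zeta)$.
\end{lemma}

\begin{proof}
Let $w_e$ be the eigenvalue of $W$ on $e$, and let $\tau_{i,c}$ and $\tau_\pm$
be the traces of $W$ on $M_{i,c}$ and $B_\pm$.

Write the isomorphism $\ad(e):M_{i,c}\to M_{i,c+1}$ in bases of eigenvectors
of $W$. Some term in the expansion of its determinant is non-zero. This term
matches each eigenvalue $w$ in the source with an eigenvalue $w'$ in the
target, and $w'\ge w+w_e$ by admissibility. Summing, and arguing in the same
way for $B$, we find
\[
\tau_{i,c+1}-\tau_{i,c}\ge w_e\dim V_i,\qquad \tau_+-\tau_-\ge w_e\dim B_+ .
\]
Next choose an eigenvector $X\in\n_\alpha$ with eigenvalue $w(\zeta)$ and
$\zeta(X)\ne0$. Since $\ad(X)$ maps the line $M_{0,2}$ onto the line
$M_{j,2j}$, admissibility gives $\tau_{j,2j}-\tau_{0,2}\ge w(\zeta)$.

By \eqref{table} and Lemma~\ref{parts}, the trace of $L\Theta W$ on $M$ is
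therefore at least $\ell\,w(\zeta)+Cw_e$. By \eqref{pad}, its trace on $B$ is
$\frac12(\tau_+-\tau_-)\ge(L-1-C)w_e$. Its trace on $\R e$ is $(1-L)w_e$. The
three multiples of $w_e$ cancel.
\end{proof}

The next lemma is a quantitative form of the classical fact that $d+1$ points
in general position in $\mathbf P^{d-1}$ form a stable configuration.

\begin{lemma}\label{frame}
For each $\alpha\in\Phi$,
\[
\sum_{h=0}^{d_\alpha}w(\zeta_{\alpha,h})
\ge(d_\alpha+1)\bar w_\alpha+\delta_\alpha/d_\alpha .
\]
\end{lemma}

\begin{proof}
Write $d=d_\alpha$, and choose an eigenbasis of $\n_\alpha$ with eigenvalues
$w_1\ge\dots\ge w_d$. For $i\ge1$, at most $d-i$ of the forms
$\zeta_{\alpha,h}$ vanish on the first $i$ basis vectors, by general position.
So at least $i+1$ of them satisfy $w(\zeta_{\alpha,h})\ge w_i$. When the
numbers $w(\zeta_{\alpha,h})$ are listed in decreasing order, they are thus
bounded below termwise by $w_1,w_1,w_2,\dots,w_d$. Their sum is at least
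$w_1+d\bar w_\alpha$, and $w_1-\bar w_\alpha\ge(w_1-w_d)/d$.
\end{proof}

\begin{prop}\label{est}
If $L$ is sufficiently large, then every admissible $W$ satisfies
$\tr(\Theta W)\ge0$, and equality implies that $W|_\n$ is a derivation of
$\n$.
\end{prop}

\begin{proof}
In addition to the earlier requirements, take $L$ so large that
\begin{equation}\label{large}
kq_\alpha/d_\alpha-r_\alpha\ge3|\mathcal P|+1\qquad\text{for all }\alpha\in\Phi.
\end{equation}
This condition does not involve $W$. For $(\beta,\gamma)\in\mathcal P$ put
$y_{\beta\gamma}=\bar w_{\beta+\gamma}-\bar w_\beta-\bar w_\gamma$. Some pair
of eigenvectors in $\n_\beta$ and $\n_\gamma$ has non-zero bracket. Each
eigenvalue on a block $\n_\alpha$ is within $\delta$ of $\bar w_\alpha$, so
admissibility gives
\begin{equation}\label{ybound}
y_{\beta\gamma}+3\delta\ge0 .
\end{equation}

Add up the traces of $L\Theta W$ on the $\n_\alpha$ and on the ideals. By
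Lemmas~\ref{one} and~\ref{frame} and by \eqref{crude},
\begin{multline*}
L\tr(\Theta W)\ge\sum_\alpha\Big[d_\alpha(2|\alpha|-L)\bar w_\alpha
+kq_\alpha\Big((d_\alpha+1)\bar w_\alpha+\frac{\delta_\alpha}{d_\alpha}\Big)\\
+r_\alpha(\bar w_\alpha-\delta_\alpha)\Big].
\end{multline*}
By \eqref{count}, the coefficient of $\bar w_\alpha$ on the right is
$R_\alpha$. Using \eqref{defR} and \eqref{large}, we obtain
\[
L\tr(\Theta W)\ \ge\ \sum_{\mathcal P}y_{\beta\gamma}+(3|\mathcal P|+1)\delta
\ =\ \delta+\sum_{\mathcal P}(y_{\beta\gamma}+3\delta).
\]
This is non-negative by \eqref{ybound}. If it vanishes, then $\delta=0$ and
every $y_{\beta\gamma}=0$. In that case $W$ acts on each $\n_\alpha$ as the
scalar $\bar w_\alpha$, and these scalars are additive on all non-zero
brackets. Hence $W|_\n$ is a derivation.
\end{proof}

\begin{proof}[Proof of the Key Lemma]
Fix $L$ as in Proposition~\ref{est}. Lemma~\ref{degenerate} provides an
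admissible $W$ with $\tr(\Theta W)=0$, and an inner product with orthogonal
blocks, such that $\m=(E,\mu_W)$ has Ricci operator $D-\Id$. This is (ii).

Since $W|_\n$ is a derivation, the brackets $\mu_W$ and $\mu$ agree on
$\n\times\n$. Since $W$ preserves the blocks, $\ii$ is still an ideal for
$\mu_W$, and it is orthogonal to $\n$. Likewise, the sum of all the spaces
$M\oplus B$ is still abelian and still contains $\mu_W(\ii,\ii)$. This proves
(i).

The elements of $\tf$ are commuting derivations of $\mu_W$, and they are
symmetric because the blocks are orthogonal. This gives (iii). Finally, (iv)
holds with $\varepsilon=2/L$ by \eqref{table}.
\end{proof}

\section{Gradings and lattices}\label{further}

By the Main Theorem, the quotients of Einstein nilradicals include algebras
that have no grading at all. If the kernel is required to be invariant under
the soliton derivation, Heber's condition reappears, and it is the only one.

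\begin{cor}
A Lie algebra admits a grading by the positive integers if and only if it is
isomorphic to $\m/\ii$, where $\m$ is a nilsoliton with $\Ric=D-\Id$ and $\ii$
is a $D$-invariant ideal.
\end{cor}

\begin{proof}
One direction is the Key Lemma. For the other, $\R D\ltimes\m$ is Einstein by
Proposition~\ref{extend}. By Proposition~\ref{structure}, a multiple of $D$
has positive integer eigenvalues, and it induces a grading of $\m/\ii$.
\end{proof}

The construction can also be carried out over $\Q$.

\begin{cor}
Every finitely generated nilpotent group is a quotient of a lattice in a
simply-connected nilpotent Lie group that carries a nilsoliton metric.
\end{cor}

\begin{proof}
It suffices to treat a free nilpotent group $\Lambda$ of finite rank. This is
a lattice in the group of a free nilpotent Lie algebra $\ff$, and it lies in
$\exp(\ff_\Q)$. Apply Section~\ref{proof} to $\ff$, graded by word length,
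making all choices over $\Q$. Then $\mu$ and the blocks are defined over $\Q$.

In the proof of Lemma~\ref{degenerate}, the unique closed orbit in the closure
of the complex orbit of $(\mu,1)$ is then defined over $\Q$. By Kempf's
theorem \cite[Section 4]{Kempf}, it contains the limit of $(\mu,1)$ along a
one-parameter subgroup defined over $\Q$. The real orbit of this limit is
closed, because its complex orbit is closed \cite{Birkes}. We may therefore
use the generator of this subgroup as $W$; the rest of that proof does not use
the symmetry of $W$. Thus $\m=\ff\ltimes\ii$ is defined over $\Q$.

Let $\Gamma$ be generated by $\Lambda$ and by a lattice of $\exp(\ii)$
contained in $\exp(\ii_\Q)$. As a finitely generated subgroup of
$\exp(\m_\Q)$, it is discrete \cite[Theorem 2.12]{Rag}. It meets $\exp(\ii)$
in a cocompact subgroup and projects onto $\Lambda$. Hence it is a lattice
with quotient $\Lambda$.
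\end{proof}

\begin{remark}
We have made no attempt to keep $\m$ small. Its dimension is of order $L^2$,
and we do not know the least dimension of a nilsoliton that has a given free
nilpotent Lie algebra as a quotient.
\end{remark}

\end{document}
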